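\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Rt}{\,{}^{(3)}\!R}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Cosmological effective dynamics from the\\ scalar curvature operator on a cubic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We derive the effective Hamiltonian of a homogeneous and isotropic universe from the scalar curvature operator of Lewandowski and M\"akinen, with error bounds that are uniform in the size of the cubic graph. The Lorentzian term has the functional form recently conjectured by M\"akinen, but its coefficient is $-1/2$ times the conjectured one. As a result the bounce is asymmetric in time, and its volume exceeds that of standard loop quantum cosmology by the factor $(3+2\beta^2)^{3/4}$. We also classify the Lorentzian terms obtained by rewriting the Ricci scalar before it is discretized. If the differentiated fields carry at most one internal index, these terms form a one-parameter family. The family contains both the standard model and the conjectured one, and we solve its effective dynamics in closed form.
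\end{abstract}

\section{Introduction}

In loop quantum cosmology (LQC) the big bang singularity of a homogeneous and isotropic universe is replaced by a bounce \cite{APS,AS}. The details of the bounce depend on how the Hamiltonian constraint is regularized, so it is important to know which regularizations descend from operators of loop quantum gravity. For Thiemann's Hamiltonian \cite{QSD} this question was addressed by Dapor and Liegener \cite{DL1,DL2}, who computed its expectation value in coherent states on a cubic graph. The first quantum correction was later found by Zhang, Song and Han \cite{ZSH}. The resulting model has an asymmetric bounce \cite{ADLP}, and a Hamiltonian of the same form had been obtained within LQC by Yang, Ding and Ma \cite{YDM}.

A different Hamiltonian is obtained if the Lorentzian part of the constraint is written in terms of the spatial Ricci scalar, and quantized by the operator of Lewandowski and M\"akinen \cite{LM1,LM2}. Guided by the action of this operator in the one-vertex model of quantum-reduced loop gravity \cite{M1,M2}, M\"akinen proposed the effective Hamiltonian
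\begin{equation}
H_{\rm conj} = -\frac{3\sqrt p}{\beta^2\mu^2}\Bigl[\sin^2\mu c + 16(1+\beta^2)\sin^4\frac{\mu c}{2}\Bigr].
\label{eq:conj}
\end{equation}
In \cite{M3} he showed that it gives a symmetric bounce, at $0.120$ times the standard bounce volume for $\beta=0.2375$. That article presents \eqref{eq:conj} as a conjecture and poses two problems. One is to derive the Lorentzian term from semiclassical states on a large cubic graph. The other is to find the range of terms produced by classically equivalent expressions for the Ricci scalar.

In this article we address both problems. Theorem~\ref{th:exp} gives the expectation value of the full $SU(2)$ operator, and leads to
\begin{equation}
H_{\rm gr} = -\frac{3\sqrt p}{\beta^2\mu^2}\Bigl[\sin^2\mu c - 8(1+\beta^2)\sin^4\frac{\mu c}{2}\Bigr].
\label{eq:main}
\end{equation}
The curvature itself takes the value anticipated in \cite{M1,M3}. The coefficients in \eqref{eq:conj} and \eqref{eq:main} differ because the Euclidean and Lorentzian parts of \eqref{eq:conj} are normalized inconsistently. The correction reverses the main physical conclusions: the bounce is asymmetric, and it occurs at $2.34$ times the standard volume. Theorem~\ref{th:class} gives the classification of the ambiguities. We then solve the effective dynamics of a one-parameter family which includes \eqref{eq:conj}, \eqref{eq:main} and standard LQC. The estimates needed for Theorem~\ref{th:exp} are proved in the Appendix.

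\section{The Hamiltonian constraint on a cubic graph}

We set $8\pi G=1$ and denote the Barbero--Immirzi parameter by $\beta>0$. In terms of the densities
\begin{equation}
\cF = \frac{\epsilon^{ij}{}_k E^a_iE^b_jF^k_{ab}}{\sqrt{|\det E|}}, \qquad \cR = \sqrt{|\det E|}\Rt,
\end{equation}
the gravitational part of the Hamiltonian constraint is
\begin{equation}
H = -\frac{1}{2\beta^2}\int d^3x\,\bigl[\cF + (1+\beta^2)\cR\bigr].
\label{eq:Hcl}
\end{equation}
The normalization will be important. It is fixed by the standard identity
\begin{equation}
\cF = \beta^2\sqrt q\,(K^2-K_{ab}K^{ab}) - \cR,
\label{eq:Fid}
\end{equation}
which holds when the Gauss constraint is satisfied, and which turns \eqref{eq:Hcl} into the ADM expression $\frac12\int\sqrt q\,(K_{ab}K^{ab}-K^2-\Rt)$.

Let $E^i_a$ be the inverse of $E^a_i$, and let $D_a=\partial_a+A_a\times$ be the $SU(2)$ covariant derivative. The operator of \cite{LM1} is based on Eq.~(2.20) of that article:
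\begin{align}
|\det E|\Rt ={}& -2E^a_iD_{(a}D_{b)}E^b_i + 2Q^{ab}E^i_cD_aD_bE^c_i - (D_aE^a_i)(D_bE^b_i) \notag\\
&- \tfrac12(D_aE^b_i)(D_bE^a_i) + \tfrac52Q^{ab}(D_aE^c_i)(D_bE^i_c) - \tfrac12Q^{ab}Q_{cd}(D_aE^c_i)(D_bE^d_i) \notag\\
&+ 2\mathbf A^{ab}{}_a\mathbf B_{cb}{}^c + 2\mathbf A^{ab}{}_b\mathbf B_{ca}{}^c + \mathbf A^{ab}{}_c\mathbf B_{ba}{}^c + \tfrac12Q_{ab}\mathbf A^{ca}{}_d\mathbf A^{db}{}_c - Q^{ab}\mathbf B_{ca}{}^c\mathbf B_{db}{}^d \notag\\
&+ 2\bigl(Q^{ab}\mathbf B_{ca}{}^c - \mathbf A^{ab}{}_a - \mathbf A^{ba}{}_a\bigr)C_b + \tfrac32Q^{ab}C_aC_b - 2Q^{ab}C_{ab}.
\label{eq:LM}
\end{align}
Here $Q^{ab}=E^a_iE^b_i$, $Q_{ab}=E^i_aE^i_b$, $\mathbf A^{ab}{}_c=E^a_iD_cE^b_i$ and $\mathbf B_{ab}{}^c=E^i_aD_bE^c_i$, while $C_a=\partial_a|\det E|/|\det E|$ and $C_{ab}=\partial_a\partial_b|\det E|/|\det E|$.

We want to treat \eqref{eq:LM} together with its possible rewritings. By a \emph{form} of the Ricci scalar we mean an identity
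\begin{equation}
\cR = \sum S^{ab}\cdot D_{(a}D_{b)}Z + \sum U^{ab}\cdot(D_aZ\otimes D_bZ'),
\label{eq:form}
\end{equation}
valid for all $A$ and all invertible $E$. The sums are finite. The tensors $S$, $U$, $Z$, $Z'$ are real multiples of products and contractions of $E^a_i$, $E^i_a$ and powers of $|\det E|$. In each term all indices are contracted, and the total degree in $E$ is $1/2$. The \emph{rank} of a form is the largest number of free internal indices on a differentiated field $Z$ or $Z'$. Thus \eqref{eq:LM} has rank one, and the usual metric expression has rank zero.

Consider now a periodic cubic graph with $N^3$ nodes in a three-torus of unit coordinate volume, and put $\mu=1/N$. Each edge carries the Hilbert space $L^2(SU(2))$. Let $\tau_i=-i\sigma_i/2$. The spin operators at the source and at the target of an edge act on its holonomy by $h\mapsto ih\tau_i$ and $h\mapsto -i\tau_ih$ respectively. We write $J^{\pm a}$ for those of the two edges at a node $v$ in the direction $a$. The flux and volume operators at $v$ are
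\begin{equation}
E^a=\tfrac12(J^{+a}-J^{-a}), \qquad W_v=E^x\cdot(E^y\times E^z), \qquad V_v=|W_v|^{1/2},
\end{equation}
with fluxes measured in units of $\beta\hbar$. The operators $W_v$ at different nodes commute.

Let $T_{\pm a}Z$ be the value of $Z$ at the neighbouring node in the direction $\pm a$, parallel transported to $v$. As in \cite{LM1}, we replace $D_a$ and $D_{(a}D_{b)}$ by
\begin{equation}
\Delta_a=\tfrac12(T_a-T_{-a}), \qquad \Delta_{aa}=T_a-2+T_{-a}, \qquad \Delta_{ab}=\tfrac12(\Delta_a\Delta_b+\Delta_b\Delta_a)\quad(a\neq b).
\label{eq:diff}
\end{equation}
We also replace $\det E$ by $W_v$, and the inverse triad by the cofactor matrix times $W_v^{-1}$. Each form then gives a lattice function $\cR_v$. The Euclidean density is represented by
\begin{equation}
\cF_v = V_v^{-1}\sum_{a<b}\sum_{\sigma,\sigma'=\pm}\tr(\vec\tau\,h_{\sigma a,\sigma'b})\cdot(J^{\sigma a}\times J^{\sigma'b}),
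\label{eq:Fv}
\end{equation}
where $h_{\sigma a,\sigma'b}$ is the holonomy of the plaquette that leaves $v$ along the edge $\sigma a$ and returns along the edge $\sigma'b$. For smooth fields we have $h_{\sigma a,\sigma'b}\simeq1-\sigma\sigma'\mu^2F^k_{ab}\tau_k$, so \eqref{eq:Fv} is a discretization of $\cF$ with coefficient one.

To define operators we choose a gauge-invariant factor ordering, the same at each node, and symmetrize it. Negative powers of the volume are defined through the Tikhonov prescription
\begin{equation}
V_v^{-1}\to\frac{V_v}{V_v^2+\varepsilon^2}, \qquad W_v^{-1}\to\frac{W_v}{W_v^2+\varepsilon^2}.
\end{equation}
The operator of \cite{LM1} is the limit $\varepsilon=0$, in which the inverses vanish on the kernel of $W_v$. The quantization of \eqref{eq:Hcl} is
\begin{equation}
\hat H=-\frac{\sqrt{\beta\hbar}}{2\beta^2}\sum_v\bigl[\hat\cF_v+(1+\beta^2)\hat\cR_v\bigr].
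\label{eq:Hop}
\end{equation}

\section{The effective Hamiltonian}

\subsection{Homogeneous and isotropic data}

The fields $A^i_a=c\,\delta^i_a$ and $E^a_i=p\,\delta^a_i$, with $p>0$, correspond to the lattice data
\begin{equation}
h_a=e^{-\theta\tau_a}, \qquad J^{\pm a}=\pm j\,e_a, \qquad \theta=\mu c, \qquad j=\frac{\mu^2p}{\beta\hbar},
\label{eq:data}
\end{equation}
where $e_a$ are the Cartesian unit vectors. The symplectic potential is $3N^3\hbar j\,d\theta=3p\,dc/\beta$, so $\{c,p\}=\beta/3$. Multiplying out the plaquette gives
\[
\tr\bigl(\tau_z\,e^{\theta_y\tau_y}e^{\theta_x\tau_x}e^{-\theta_y\tau_y}e^{-\theta_x\tau_x}\bigr)=\tfrac12\sin\theta_x\sin\theta_y.
\]
Hence the twelve terms of \eqref{eq:Fv} are equal, and by homogeneity in the fluxes we can write
\begin{equation}
\cF_v=6\sqrt j\,\sin^2\theta, \qquad \cR_v=\sqrt j\,R(\theta).
\label{eq:values}
\end{equation}

To find $R(\theta)$, set $j=1$. Let $\Lambda_a$ generate rotations of the internal indices of $Z$ about $e_a$. Every field takes the same value at all nodes, so $T_{\pm a}=e^{\pm\theta\Lambda_a}$ and
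\begin{equation}
\Delta_a=\sinh\theta\Lambda_a, \qquad \Delta_{aa}=2\cosh\theta\Lambda_a-2.
\label{eq:symbols}
\end{equation}
For a form of rank one we have $\Lambda_a^3=-\Lambda_a$, and therefore
\begin{equation}
\Delta_a=\sin\theta\,\Lambda_a, \qquad \Delta_{ab}=\sin^2\theta\,\Lambda_{(a}\Lambda_{b)}+4\delta_{ab}\sin^4\frac\theta2\,\Lambda_a^2.
\label{eq:rank1}
\end{equation}
Apart from the last term, these are the continuum derivatives for the constant connection $A^i_a=\sin\theta\,\delta^i_a$. Their total contribution to \eqref{eq:form} is the curvature of a flat metric, which is zero. (As a check, the fourteen terms of \eqref{eq:LM} contribute $\sin^2\theta$ times $-6$, $-12$, $0$, $3$, $15$, $-3$, $0$, $0$, $6$, $-3$, $0$, $0$, $0$, $0$.) Only the last term of \eqref{eq:rank1} remains, and it gives
\begin{equation}
R(\theta)=-48\kappa\sin^4\frac\theta2, \qquad \kappa=-\frac1{12}\sum\sum_aS^{aa}\cdot\Lambda_a^2Z\,\Big|_{E^a_i=\delta^a_i}.
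\label{eq:kappa}
\end{equation}

Three terms of \eqref{eq:LM} contain second derivatives. The first does not contribute to $\kappa$, because $\Lambda_ae_a=0$. The last does not contribute, because $|\det E|$ is an internal scalar. The remaining one gives $2\sum_a\tr\Lambda_a^2=-12$. Thus the Lewandowski--M\"akinen form has
\begin{equation}
\kappa=1,
\end{equation}
in agreement with the one-vertex curvature operator of \cite{M1}.

\subsection{Expectation values}

On an edge in the direction $a$ we take the state
\begin{equation}
\psi(h)\propto\sum_k(2k+1)\,e^{-\nu(k+1/2-j)^2/2j}\sum_{n=0}^{2k}\zeta^n\,D^{(k)}_{k-n,k-n}(h_a^{-1}h).
\label{eq:coh}
\end{equation}
The Wigner matrices refer to the eigenbasis of $J_a$, and the parameters $\nu>0$ and $0\le\zeta<1$ are fixed. For $\zeta=e^{-\nu}$ this is Thiemann's coherent state \cite{GCS} with heat kernel time $\nu/j$, the type of state used in \cite{DL2,ZSH}. For $\zeta=0$ it is a Gaussian superposition of the basis states of quantum-reduced loop gravity. Let $\Psi$ be the normalized product of these states over all edges.

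The inverse volume requires care. The state $\Psi$ has small tails near zero volume, and we know no useful lower bound on the non-zero eigenvalues of $|W_v|$. (See \cite{BR} for numerical results on small volume eigenvalues.) At $\varepsilon=0$ these tails cannot simply be neglected. We therefore introduce the projector
\begin{equation}
\Pi=\prod_v\Pi_v, \qquad \Pi_v=\mathbf 1\bigl(W_v\ge j^3/2\bigr).
\end{equation}
We call the matrix elements of the edge holonomies and the components of $J^{\pm a}/j$ \emph{elementary operators}. For such an operator $X$, we write $x$ for its value on the data \eqref{eq:data}. Expectation values are always normalized.

\begin{theorem}\label{th:exp}
Fix a form of any rank and a factor ordering. Let $(O,o)$ be either $(j^{-1/2}\hat\cF_v,\,6\sin^2\theta)$ or $(j^{-1/2}\hat\cR_v,\,R(\theta))$. Then the following hold as $j\to\infty$.
\begin{itemize}
\item[(a)] If $j^{-L}\le\varepsilon\le1$ for some fixed $L$, then $\langle O\rangle_\Psi=o+\mathcal O(1/j)$.
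\item[(b)] If $\varepsilon=0$ and all inverse volume factors are ordered to the two ends of each product, then $\langle O\rangle_{\Pi\Psi}=o+\mathcal O(1/j)$. The factors at the left end are understood to act on the bra.
\item[(c)] If $\varepsilon=0$ and the ordering is arbitrary, there exist unit vectors $\Phi$, each a finite combination of spin network functions, such that $\|(X-x)\Phi\|\to0$ for all elementary $X$, and $\|(O-o)\Phi\|\to0$ for both choices of $O$ at all nodes.
\end{itemize}
These estimates are uniform in $N$, $v$ and $\theta$. Moreover:
\begin{itemize}
\item[(d)] For fixed $N$, statements (a) and (b) hold for the gauge-invariant projections of $\Psi$ and $\Pi\Psi$, with error $\mathcal O(j^{-\gamma})$ for every $\gamma<1/2$.
\end{itemize}
\end{theorem}

We now sum over the $\mu^{-3}$ nodes in \eqref{eq:Hop} and use $\sqrt{\beta\hbar j}=\mu\sqrt p$. In cases (a) and (b) the result is
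\begin{equation}
\langle\hat H\rangle=-\frac{3\sqrt p}{\beta^2\mu^2}\Bigl[f(\mu c)+\mathcal O\Bigl(\frac{\beta\hbar}{\mu^2p}\Bigr)\Bigr], \qquad f(\theta)=\sin^2\theta+\frac{1+\beta^2}{6}R(\theta).
\label{eq:Heff}
\end{equation}
Cases (c) and (d) give the same leading term. For $\kappa=1$ this is the Hamiltonian \eqref{eq:main}.

\subsection{Comparison with the conjectured Hamiltonian}
\label{sec:compare}

References \cite{M1,M2,M3} start from the classical density $\beta^{-2}[\cF+(1+\beta^2)\cR]$, which is $-2$ times the integrand of \eqref{eq:Hcl}. Their curvature operator represents $\cR$. Their Euclidean operator, defined in Eqs.~(3.5), (3.6) and (3.27) of \cite{M1}, is $-\frac12\hat\cF_v$ up to ordering, and so it represents $-\frac12\cF$. The mismatch can also be seen within \cite{M3}. On isotropic data Eq.~(2.9) there equals $+6\sqrt p\,c^2/\beta^2$, whereas the Euclidean Hamiltonian in Eq.~(3.3) is $-3\sqrt p\,c^2/\beta^2$.

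By \eqref{eq:Fid}, the combination that underlies \eqref{eq:conj} has the continuum limit
\begin{equation}
-\frac{\cF}{2\beta^2}+\frac{1+\beta^2}{\beta^2}\cR=\frac12\sqrt q\,\Bigl(K_{ab}K^{ab}-K^2+\frac{3+2\beta^2}{\beta^2}\Rt\Bigr).
\end{equation}
General relativity requires the coefficient of $\Rt$ in the parentheses to be $-1$, so the discrepancy is not a matter of convention. It does not show up in the classical limit of \eqref{eq:conj}, because there $\Rt=0$. Including the missing factor $-\frac12$ in the Lorentzian term changes \eqref{eq:conj} into \eqref{eq:main}.

\section{Quantization ambiguities}

Theorem~\ref{th:exp} shows that the factor ordering does not affect the leading term of the effective Hamiltonian. The choice of form does affect it, and the possible outcomes can be listed completely.

\begin{theorem}\label{th:class}
Let $s\ge1$. The functions $R(\theta)$ obtained from forms of rank at most $s$ are exactly
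\begin{equation}
R(\theta)=\sin^4\frac\theta2\;P(\cos\theta), \qquad P\text{ a real polynomial},\quad \deg P\le2s-2.
\label{eq:class}
\end{equation}
\end{theorem}

\begin{proof}
The eigenvalues of $\Lambda_a$ are $iM$, with $M$ an integer and $|M|\le s$. By \eqref{eq:diff} and \eqref{eq:symbols}, $R$ is an even trigonometric polynomial of degree at most $2s$, and $R(0)=0$. Its $\theta^2$ term is the continuum expression \eqref{eq:form} evaluated on a constant triad and a constant connection, so it vanishes. Hence $R$ is a polynomial in $\cos\theta$ divisible by $(1-\cos\theta)^2$. This gives \eqref{eq:class}, which describes a space of dimension $2s-1$.

For the converse, we may add to a form any expression of the type \eqref{eq:form} that vanishes identically. It suffices to find $2s-1$ such expressions, of rank at most $s$, whose lattice values are linearly independent. Regard $Z_m=E^{\otimes m}$ as a $3^m\times3^m$ matrix, with the internal indices labelling the rows. Jacobi's formula gives $\tr(Z_m^{-1}D_bZ_m)=m3^{m-1}C_b$. Differentiating it shows that
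\begin{equation}
I_m=\frac{Q^{ab}}{\sqrt{|\det E|}}\Bigl[\tr\bigl(Z_m^{-1}D_aD_bZ_m+D_aZ_m^{-1}D_bZ_m\bigr)-m3^{m-1}(C_{ab}-C_aC_b)\Bigr]
\end{equation}
vanishes. For $m\ge2$, the Leibniz rule shows that
\begin{equation}
I_m'=\frac{Q^{ab}}{\sqrt{|\det E|}}\tr\Bigl[D_aZ_m^{-1}\bigl(D_bZ_m-D_bZ_{m-1}\otimes E-Z_{m-1}\otimes D_bE\bigr)\Bigr]
\end{equation}
vanishes as well. Both expressions have rank $m$.

On the data \eqref{eq:data} with $j=1$ we have $\Delta_aZ_m=\sinh\theta\Lambda_a=-\Delta_aZ_m^{-1}$. Evaluating the traces in the eigenbasis of $\Lambda_a$ gives the lattice values
\begin{align}
R_m&=-3\sum(1-\cos M\theta)^2, \\
R_m'&=3\sum\sin M\theta\,\bigl[\sin M\theta-\sin(M-M_m)\theta-\sin M_m\theta\bigr].
\end{align}
The sums run over $M_1,\dots,M_m\in\{0,\pm1\}$, and $M=M_1+\dots+M_m$. In particular $R_1=-24\sin^4(\theta/2)\ne0$.

Let $m\ge2$. Then $R_m$ contains the harmonic $\cos2m\theta$, but not $\cos(2m-1)\theta$. In $R'_m$ the harmonic $\cos(2m-1)\theta$ arises only from the two terms with $M=\pm m$, and both contribute with a positive coefficient. The values of lower rank contain neither harmonic. By induction, $R_1,R_2,R_2',\dots,R_s,R_s'$ are linearly independent.
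\end{proof}

For forms of rank one the entire ambiguity is thus the number $\kappa$. By \eqref{eq:kappa} it depends only on the terms with second derivatives. Rewriting the first-derivative terms by identities such as $E^a_iD_bE^i_c=-E^i_cD_bE^a_i$, which is the example raised in \cite{M3}, changes the operator but leaves the effective Hamiltonian unchanged.

On the other hand, adding $2(\kappa-1)I_1$ to the Lewandowski--M\"akinen form produces any desired value of $\kappa$. For $\kappa=0$ this cancels the second and the last term of \eqref{eq:LM}, and standard LQC is recovered. The Lorentzian term in \eqref{eq:main} therefore comes entirely from the failure of the differentiated Jacobi formula on the lattice. It is a discretization effect, which persists as $\hbar\to0$ at fixed $\mu$, and it does not describe fluctuations of the state.

The other known models also occur in the classification. The choice $\kappa=-\frac12$ gives
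\[
f=4\sin^2\frac\theta2\,\Bigl(1+\beta^2\sin^2\frac\theta2\Bigr),
\]
which is the polymerization of \cite{YDM} usually called mLQC-II. The choice $\kappa=-2$ gives \eqref{eq:conj}, so the conjectured model does follow from a correctly normalized Hamiltonian, though with a different curvature operator. The Dapor--Liegener model has $R=-6\sin^4\theta$, which first appears at rank two.

\section{Effective dynamics}

We couple the gravitational field to a free massless scalar field $\phi$ with momentum $\pi_\phi>0$, and restrict ourselves to forms of rank one. The effective constraint is
\begin{equation}
-\frac{3\sqrt p}{\beta^2\mu^2}f(\theta)+\frac{\pi_\phi^2}{2p^{3/2}}=0, \qquad f=\sin^2\theta-4g\sin^4\frac\theta2, \qquad g=2\kappa(1+\beta^2).
\end{equation}
The momentum $\pi_\phi$ is conserved, and the constraint is equivalent to
\begin{equation}
p=\frac{p_0}{\sqrt{f(\theta)}}, \qquad p_0=\frac{\beta\mu\pi_\phi}{\sqrt6}.
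\label{eq:pf}
\end{equation}
On the constraint surface Hamilton's equations read
\begin{equation}
\dot p=\frac{\sqrt p}{\beta\mu}f'(\theta), \qquad \dot\theta=-\frac{2f(\theta)}{\beta\mu\sqrt p}, \qquad \dot\phi=\frac{\pi_\phi}{p^{3/2}}.
\label{eq:eom}
\end{equation}
In terms of $\varphi=\sqrt{2/3}\,(\phi-\phi_0)$ they give $d\theta/d\varphi=-\sqrt f$. The substitution $u=\cot(\theta/2)$ leads to
\begin{equation}
f=\frac{4(u^2-g)}{(1+u^2)^2}, \qquad \frac{du}{d\varphi}=\sqrt{u^2-g}.
\label{eq:u}
\end{equation}
For $g\ge0$ there are two branches, $\pm u>\sqrt g$, which are exchanged by time reversal. We choose the one that ends in a classical expanding phase, where $u\to+\infty$. With a suitable $\phi_0$, the solution for every $g$ is $u=e^\varphi+\frac g4e^{-\varphi}$. Equation \eqref{eq:pf} then gives
\begin{equation}
p=\frac{p_0}{2}\Bigl(y+\frac{1+g}{y}\Bigr), \qquad y=e^\varphi-\frac g4e^{-\varphi}>0.
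\label{eq:sol}
\end{equation}
All these trajectories have the same classical asymptote $p\simeq\frac12p_0e^\varphi$ in the future. For $g=0$ we obtain the standard solution $p=p_0\cosh\varphi$, whose volume $\cV=p^{3/2}$ has the minimum $\cV_0=p_0^{3/2}$.

\subsection{The Lewandowski--M\"akinen operator}

Here $g=2(1+\beta^2)$ is positive. The variable $y$ increases from zero, at $\varphi_*=\frac12\ln(g/4)$, to infinity. By \eqref{eq:sol} there is exactly one bounce. It occurs at $y=\sqrt{1+g}$, and its volume is
\begin{equation}
\cV_{\min}=(3+2\beta^2)^{3/4}\,\cV_0.
\end{equation}
For $\beta=0.2375$ this is $2.34\,\cV_0$, nearly twenty times the value obtained from \eqref{eq:conj}.

The contracting phase is not classical. As $\varphi\to\varphi_*$, the triad diverges like $(\varphi-\varphi_*)^{-1}$. Since $dt=p^{3/2}d\phi/\pi_\phi$, this limit lies at $t=-\infty$. The connection approaches the non-zero value given by $u=\sqrt g$, where $f'=-4\sqrt g/(1+g)$. Equation \eqref{eq:eom} then yields
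\begin{equation}
\lim_{t\to-\infty}\frac{d\sqrt p}{dt}=-\frac{2\sqrt{2(1+\beta^2)}}{\beta\mu\,(3+2\beta^2)}.
\end{equation}
Thus the scale factor contracts linearly in the far past, although it expands like $t^{1/3}$ in the far future. The asymmetry is of the same type as in the Dapor--Liegener model.

One may also substitute $\mu=\sqrt{\Delta/p}$ in the Hamiltonian, with $\Delta$ the area gap. This $\bar\mu$ scheme is an additional assumption, which our calculation on a fixed graph does not justify. It gives the energy density $\rho=3f/\beta^2\Delta$ and the Hubble rate $f'/(2\beta\sqrt\Delta)$. The critical density is then $1/(3+2\beta^2)$ times its standard value, and the contracting phase is asymptotically de Sitter.

\subsection{The other operators of rank one}

The preceding analysis applies to every $g>0$. For $g<0$ we have $y=\sqrt{|g|}\cosh(\varphi-\varphi_*)$, with $\varphi_*=\frac12\ln(|g|/4)$, so the trajectory is symmetric about $\varphi_*$. The triad \eqref{eq:sol} increases with $y$ precisely where $y^2>1+g$, and the smallest value of $y^2$ is $|g|$. The possible histories are therefore the following.
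\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Range & History & $\cV_{\min}/\cV_0$\\
\hline
$g>0$ & one asymmetric bounce & $(1+g)^{3/4}$\\
$g=0$ & one symmetric bounce (standard LQC) & $1$\\
$-\frac12<g<0$ & two bounces, with a recollapse at $p=p_0/(2\sqrt{|g|})$ & $(1+g)^{3/4}$\\
$g\le-\frac12$ & one symmetric bounce & $(4|g|)^{-3/4}$\\
\hline
\end{tabular}
\end{center}
The singularity is resolved in all cases. The ratio $\cV_{\min}/\cV_0$ takes every positive value exactly once as $\kappa$ ranges over the real line.

The model of \cite{M3} has $g=-4(1+\beta^2)$. The last row reproduces its bounce volume, and \eqref{eq:sol} gives in closed form the trajectory that was computed numerically there. Its past asymptote is $p\simeq\frac12p_0(1+\beta^2)e^{-\varphi}$. The non-classical phase is thus shorter than in standard LQC by $\sqrt{3/2}\,\ln(1+\beta^2)\approx0.067$ in the time $\phi$, which accounts for the small shift observed in \cite{M3}.

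\section{Conclusions}

We have derived the cosmological effective Hamiltonian associated with the scalar curvature operator on a cubic graph of arbitrary size. The one-vertex model correctly predicts the expectation value of the curvature. Once this value is combined with the Euclidean term in the proportion required by general relativity, it gives an asymmetric bounce above the standard volume, in place of the symmetric bounce below it that was found in \cite{M3}.

Neither behaviour is a property of the curvature approach as a whole. Every even trigonometric polynomial of order $\theta^4$ arises from some form of the Ricci scalar. Even at rank one, the sign of $\kappa$ decides whether the history is symmetric, and the bounce volume is unrestricted. A definite prediction requires a principle that selects the form.

Several questions remain open. At $\varepsilon=0$ we have not controlled the expectation value in the unmodified state $\Psi$, and for a general ordering the states of Theorem~\ref{th:exp}(c) are not explicit and come with no convergence rate. The estimate for gauge-invariant states is not uniform in $N$. Finally, our dynamical results concern the effective Hamiltonian, which approximates the expectation value when $\mu^2p\gg\beta\hbar$. We have not analyzed the exact quantum evolution.

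\appendix
\section{Proof of Theorem \ref{th:exp}}

Put $w_v=W_v/j^3$. The operator $O$ is a finite sum of products of elementary operators and functions of the $w_{v'}$. The number and length of these products, and the number of edges involved, are bounded independently of $N$. Constants below are independent of $j$, $\delta$, $\theta$ and, except in part (d), $N$.

\subsection{Peaked states}

Let $j^{-1/2}\le\delta\le1$. We call a unit vector $\Phi$ \emph{$\delta$-peaked} if
\begin{equation}
\|(X_1-x_1)\cdots(X_r-x_r)\Phi\|\le C_r\delta^r
\label{eq:peak}
\end{equation}
for all $r$ and all elementary operators. Suppose that \eqref{eq:peak} holds for all unit vectors in a subspace of each edge Hilbert space. Then it holds on the tensor product of these subspaces, since the norm of a tensor product of maps is the product of their norms.

On one edge we use the orthonormal basis $\ket{k,n,n'}=\sqrt{2k+1}\,D^{(k)}_{k-n,k-n'}(h_a^{-1}h)$. We extend the coefficients $\psi(k,n,n')$ of a state by zero outside $0\le n,n'\le2k$, and define
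\[
\nabla\psi(k)=\psi(k+\tfrac12)-\psi(k), \qquad \omega=1+\delta^{-1}\Bigl(|k-j|/j+\sqrt{(|n|+|n'|)/j}\Bigr).
\]

\begin{lemma}\label{lem:peak}
A unit vector $\psi$ is $\delta$-peaked if
\begin{equation}
\|\omega^M\nabla^\ell\psi\|\le C_{\ell M}\,\delta^\ell \qquad\text{for all }\ell,M\ge0.
\label{eq:class0}
\end{equation}
\end{lemma}

\begin{proof}
We show that $\delta^{-1}(X-x)$ preserves the family of bounds \eqref{eq:class0}, with new constants. Translation by $h_a$ multiplies the holonomy by a constant matrix and rotates the spin operator at the target about $e_a$. We may therefore take $\theta=0$.

The elementary operators act by bounded shifts of $(k,n,n')$ with explicit coefficients. For the longitudinal spin, $X-x$ is multiplication by $\pm(k-n-j)/j$. The ladder operators have coefficients $\sqrt{(n+1)(2k-n)}/j$ and $\sqrt{n(2k-n+1)}/j$. At the other end of the edge $n$ is replaced by $n'$.

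A holonomy matrix element shifts $k$ by $\pm\frac12$. Its coefficient is $\sqrt{(2k+1)/(2k+1\pm1)}$ times two Clebsch--Gordan coefficients. Each of these is either $\pm\sqrt{b/(2k+1)}$ or $\sqrt{1-b/(2k+1)}$, with $b\in\{n,n+1,n',n'+1\}$. Two factors of the second kind occur together only in the diagonal elements $h_{++}$ and $h_{--}$, where they multiply the shifts $\Sigma^{\pm1}:k\mapsto k\pm\frac12$ at fixed $n,n'$.

It follows that $X-x$ is a combination of $\Sigma^{\pm1}-1$ and of shifts whose coefficients $\lambda$ satisfy
\begin{equation}
|\nabla^\ell\lambda|\le C_\ell\,\delta^{\ell+1}\omega^{\ell+2}.
\label{eq:coef}
\end{equation}
Indeed, in the region $|k-j|\le j/2$, $0\le n,n'\le j/2$, this follows from $|k-j|/j\le\delta\omega$ and $\sqrt{(1+n+n')/j}\le\delta\omega$, together with the fact that each difference in $k$ gains a factor $\mathcal O(1/j)$. For the other allowed values of $(k,n,n')$ we have $\delta\omega\ge\frac12$, so the crude bound $|\lambda|\le C\omega$ suffices.

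Bounded shifts change $\omega$ by a bounded amount, and $\Sigma^{\pm1}-1$ is a shift of $\pm\nabla$. The claim now follows from \eqref{eq:coef} and the discrete Leibniz rule.
\end{proof}

The coefficients of \eqref{eq:coh} are a Gaussian of width $\sqrt j$ in $k$, multiplied by $\sqrt{2k+1}\,\zeta^n\delta_{nn'}$. The restriction $n\le2k$ affects only exponentially small terms. Hence \eqref{eq:class0} holds with $\delta=j^{-1/2}$, and $\Psi$ is $j^{-1/2}$-peaked. We also have
\begin{equation}
\langle X\rangle_\Psi=x+\mathcal O(1/j).
\label{eq:first}
\end{equation}
To see this, take $\theta=0$ again. The transverse spins and the off-diagonal holonomies change $n-n'$, so their expectation values vanish. For the longitudinal spin, use $\langle k\rangle=j+\mathcal O(1)$ and $\langle n\rangle=\mathcal O(1)$. Finally, $\langle h_{++}\rangle=\langle h_{--}\rangle$ is real because all coefficients are real, and $1-\operatorname{Re}h_{++}=\frac12(|h_{++}-1|^2+|h_{+-}|^2)$ has expectation value $\mathcal O(1/j)$ by \eqref{eq:peak}.

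\subsection{Functions of the volume}

The next lemma is a version of the expansion introduced by Giesel and Thiemann \cite{GT}.

\begin{lemma}\label{lem:taylor}
Let $\Phi$ be $\delta$-peaked, and let $B=B_1\cdots B_r$, where each factor is either elementary or of the form $F_i(w_{v_i})$. Assume that $F_i$ and each of its derivatives are uniformly bounded on $[\frac34,\frac54]$, and that $|F_i(w)|\le C\delta^{-L}(1+|w|)^L$ on $\mathbb R$. Let $P=P_1\cdots P_r$ be obtained by replacing each $F_i$ with its Taylor polynomial of degree $M-1\ge L$ at $w=1$. Then $\|(B-P)\Phi\|\le C_M\delta^{M-rL}$.
\end{lemma}

\begin{proof}
The assumptions give $|F_i(w)-P_i(w)|\le C\delta^{-L}|w-1|^M$ on $\mathbb R$. Let $\cK=1+\sum_eJ_e^2/j^2$, where the sum runs over the edges on which $B$ acts. The operator $\cK$ commutes with the spin operators and with all $w_{v'}$, and a power of it bounds those that occur in $B$. Since a holonomy changes a spin by $\frac12$, the operators $\cK^mh\cK^{-m}$ are uniformly bounded for each $m$. Hence, for some integer $m$,
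\[
\|B_1\cdots B_{i-1}\xi\|\le C\delta^{-(i-1)L}\|\cK^m\xi\|.
\]
Write $B-P=\sum_iB_1\cdots B_{i-1}(B_i-P_i)P_{i+1}\cdots P_r$. Applied to $\Phi$, each non-zero term has norm at most
\[
C\delta^{-rL}\,\|\cK^m(w_{v_i}-1)^MP_{i+1}\cdots P_r\Phi\|.
\]
The operator in this norm is a polynomial in the $X-x$ with bounded coefficients and with no terms of degree below $M$. The result follows from \eqref{eq:peak}.
\end{proof}

Suppose that all factors of $O$ satisfy these assumptions. We take $M$ large and expand the resulting polynomial in the $X-x$. Its constant term is $o+\mathcal O(\varepsilon^2j^{-3})$, so for $\varepsilon\le1$ we obtain
\begin{equation}
O\Phi=\Bigl[o+\sum_Xo_X(X-x)\Bigr]\Phi+\mathcal O(\delta^2),
\label{eq:lin}
\end{equation}
with bounded coefficients $o_X$. The same argument applied to $(O-o)^M$ gives
\begin{equation}
\|(O-o)^M\Phi\|\le C_M\delta^M.
\label{eq:mom}
\end{equation}

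\subsection{Coherent states}

\emph{Proof of (a).} The regularized inverses are $|w|^{1/2}/(|w|+\varepsilon^2j^{-3})$ and $w/(w^2+\varepsilon^2j^{-6})$. They are bounded by a fixed power of $j$, so Lemma~\ref{lem:taylor} applies with $\delta=j^{-1/2}$. The claim follows from \eqref{eq:lin} and \eqref{eq:first}.

\medskip\noindent
\emph{Proof of (b).} Let $\tilde O$ be obtained from $O$ by multiplying each inverse factor at a node $v'$ by $\Pi_{v'}$. With the assumed ordering, $O$ and $\tilde O$ have the same expectation value in $\Pi\Psi$. The proof of (a) gives $\langle\tilde O\rangle_\Psi=o+\mathcal O(1/j)$.

Let $\mathcal N$ be the bounded set of nodes that touch an edge on which $O$ acts, and put $\Pi'=\prod_{v'\notin\mathcal N}\Pi_{v'}$. Since $\Psi$ is a product state, $\langle\tilde O\rangle_{\Pi'\Psi}=\langle\tilde O\rangle_\Psi$.

Consider the events $\{w_{v'}<\frac12\}$ in the joint spectral distribution of the commuting operators $w_{v'}$. By \eqref{eq:peak}, their probabilities are bounded by a number $\varrho$ that decreases faster than any power of $j$. Each event is independent of the family of events at non-adjacent nodes. We use the Lov\'asz local lemma in its conditional form \cite[Sec.~5.1]{AlonSpencer}: if each event has probability at most $\varrho$ and is independent of all but $D$ others, with $4D\varrho\le1$, then its probability conditioned on the non-occurrence of any set of the others is at most $2\varrho$. Taking $D=6$ gives
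\[
\|(\Pi'-\Pi)\Psi\|^2\le2|\mathcal N|\varrho\,\|\Pi'\Psi\|^2.
\]
Because $\cK$ commutes with the projectors, both $\|\tilde O\Pi\Psi\|$ and $\|\tilde O\Pi'\Psi\|$ are at most $C\|\cK^m\Pi'\Psi\|\le C'\|\Pi'\Psi\|$. The expectation values in $\Pi\Psi$ and $\Pi'\Psi$ thus differ by $\mathcal O(\sqrt\varrho)$, uniformly in $N$.

\medskip\noindent
\emph{Proof of (d).} Let $G$ project onto gauge-invariant states. It commutes with $O$, $\tilde O$ and $\Pi$. We first bound $\|G\Psi\|$ from below. Let $k$ be a spin nearest to $j$. The product of the spin-$k$ Wilson loops along the $3N^2$ closed straight lines of the graph is a gauge-invariant unit vector. Each line contributes to its overlap with $\Psi$ a factor of modulus
\[
(2k+1)^{-N/2}\,|\psi(k,0,0)|^N\,\Bigl|\sum_{n=0}^{2k}(\zeta e^{i\theta})^{Nn}\Bigr|.
\]
The sum has modulus at least $(1-\zeta)/2$, and $|\psi(k,0,0)|$ is of order $j^{-1/4}$. Hence $\|G\Psi\|\ge j^{-b}$ for large $j$, with some $b=b(N)$.

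Put $\xi=G\Psi$. Since $O$ is symmetric, the norms $\|(O-o)^M\xi\|$ are log-convex in $M$. Together with \eqref{eq:mom} this gives
\[
|\langle O\rangle_\xi-o|\le\Bigl(\frac{\|(O-o)^M\xi\|}{\|\xi\|}\Bigr)^{1/M}\le C_M\,j^{-1/2+b/M},
\]
where $M$ is arbitrary. In case (b) the same argument applies to $\tilde O$ and $G\Pi\Psi$, because at fixed $N$ the norm $\|\cK^m(1-\Pi)\Psi\|$ decreases faster than any power of $j$.

\subsection{Arbitrary ordering at \texorpdfstring{$\varepsilon=0$}{epsilon = 0}}

To prove (c) we construct a large space of peaked states. We then show that it contains a state for which no inverse volume factor ever acts on a small eigenvalue.

\emph{The space of states.} Fix a small $\delta$ with $1/\delta$ an integer, and let $j\ge\delta^{-2}$. Fix a non-zero smooth function $\chi$ supported in $(0,1)$. On each edge, let $\mathcal S$ be the span of the vectors
\[
\sum_k\chi\bigl(\delta(k-k_0)\bigr)\ket{k,n,n'}, \qquad k_0\in\delta^{-1}\mathbb Z,\quad|k_0-j|\le\delta j,\quad0\le n,n'\le\delta^2j.
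\]
These vectors have disjoint supports, so $\dim\mathcal S\ge\delta^6j^3$. Applying $\nabla^\ell$ reduces the norm of each by a factor $\mathcal O(\delta^\ell)$. The resulting supports have bounded overlap, and $\omega$ is bounded on them. Thus \eqref{eq:class0} holds for every unit vector in $\mathcal S$, and every unit vector in $\bigotimes_e\mathcal S$ is $\delta$-peaked.

\emph{Counting small eigenvalues.} Suppose the spins at a node lie in $[j/2,2j]$. We claim that for $j\ge j_0(\eta)$ at most a fraction $13\eta^{1/3}$ of the eigenvalues of $w_v$ lie in $[-\eta,\eta]$.

As $k\to\infty$, the normalized trace of a monomial in $J/k$ in the spin-$k$ representation tends to its average over the unit sphere \cite{Lieb}. Take any sequence along which the ratios of the spins to $j$ converge. The operators $w_v$ are uniformly bounded, so their eigenvalue distributions converge weakly to the law of $\det(E^x,E^y,E^z)$. Here each $E^a$ is half the difference of two independent vectors, uniformly distributed on spheres with radii in $[\frac12,2]$.

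The component of such an $E^a$ along a fixed unit vector has probability density at most $2$. The modulus of the determinant is at least the product of the moduli of three such components, each taken along a direction orthogonal to the preceding vectors. The limiting probability of $[-\eta,\eta]$ is therefore at most $12\eta^{1/3}$. The claim follows by compactness of the set of ratios.

\emph{Avoiding small eigenvalues.} For each product $B_1\cdots B_r$ in $\hat\cF_v$ and $\hat\cR_v$, and for each inverse factor $B_i=F_i(w_{v_i})$ in it, impose on $\Phi\in\bigotimes_e\mathcal S$ the linear condition
\begin{equation}
\mathbf 1\bigl(|w_{v_i}|<\eta\bigr)\,B_{i+1}\cdots B_r\Phi=0.
\label{eq:avoid}
\end{equation}
The conditions belonging to $v$ involve $d'\le d$ edges, with $d$ independent of $N$. For large $j$ all spins that occur lie in $[j/2,2j]$. On these edges the conditions thus have total rank at most $C\eta^{1/3}j^{3d'}$, and their relative codimension is at most $C\eta^{1/3}\delta^{-6d}$. We choose $\eta=\delta^{18d+3}$, which makes this $C\delta$.

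Now we apply the quantum Lov\'asz local lemma of Ambainis, Kempe and Sattath \cite{AKS}. It concerns subspaces of a finite-dimensional tensor product, each defined by a condition on some of the factors. If each has relative codimension at most $\varrho$ and shares factors with at most $D$ others, and if $\mathrm e\varrho(D+1)\le1$, then their intersection is non-zero. In our case $D$ is independent of $N$. For small $\delta$ and large $j$, some unit vector $\Phi$ therefore satisfies \eqref{eq:avoid} at every node.

On this vector $O$ acts as if each inverse factor had been multiplied by $\mathbf 1(|w|\ge\eta)$. The truncated factors are bounded by a fixed power of $1/\delta$, so Lemma~\ref{lem:taylor} applies. Equations \eqref{eq:peak} and \eqref{eq:mom} give $\|(X-x)\Phi\|\le C\delta$ and $\|(O-o)\Phi\|\le C\delta$ for all $j\ge j_1(\delta)$, where $j_1$ does not depend on $N$ or $\theta$. Letting $\delta\to0$ sufficiently slowly as $j\to\infty$ proves (c). \qed

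\end{document}
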